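\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\QED}{\rule{1.5mm}{3mm}}
\newenvironment{pff}{{\em Proof:}}{\ \QED\medskip}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dH}{d_{\mathrm{H}}}

\title[Simultaneous embedding of exact C*-algebras]{Simultaneous embedding of exact C*-algebras in $\Ot$ with optimal modulus of continuity}
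\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the embedding of a separable unital exact C*-algebra in the Cuntz algebra $\Ot$ can be chosen to depend continuously on the algebra and its generators, and we determine how smooth the dependence can be made. For an exact continuous field over an arbitrary compact metric space, we obtain embeddings with an explicit modulus of continuity. Over subsets of $\ell_p^n$ with $n\ge2$, our estimate is the best possible up to an absolute constant, for every $n$, every $p$, and every modulus of the field. In particular, the H\"older embedding theorem which Kirchberg and Phillips proved over an interval holds over every compact doubling space, with sharp dependence on the dimension. We characterize the base spaces over which no H\"older exponent is lost. Finally, we show that without a condition on the base, no prescribed modulus of continuity can be guaranteed, even for Lipschitz fields of nuclear C*-algebras with a fixed number of unitary generators.
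\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Kirchberg's embedding theorem identifies the separable exact C*-algebras with the subalgebras of $\Ot$. Kirchberg and Phillips \cite{KP} prove it together with a version with parameters: the fibers of a separable exact continuous field over a finite CW complex can be embedded in $\Ot$ so that continuous sections become norm continuous functions. Over $[0,1]$ they also control the smoothness. If finitely many unitary sections generate the fibers and satisfy a $\Lip^\alpha$ condition, expressed by means of completely positive maps, then their images can be made $\Lip^{\alpha/2}$ (Theorem 5.10 of \cite{KP}). Blanchard, and Kirchberg in an appendix to Blanchard's paper \cite{Bl}, obtain continuous embeddings over every compact metric space, but without estimates.

In this paper we prove an embedding theorem with estimates over every compact metric space $(X,d)$. Let $A$ be a unital continuous field over $X$ with separable exact section algebra. Let $a=(a_1,a_2,\dots)$ be a finite or null sequence of sections which generates every fiber; such a sequence always exists. Put
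\[
\rho(x,y)=\inf_{\ph,\psi}\ \sup_l\|\ph(a_l(x))-\psi(a_l(y))\|,
\]
where $\ph$ and $\psi$ run through the unital embeddings of $A(x)$ and $A(y)$ in $\Ot$. Thus $\rho$ records how well two fibers can be embedded when all the others are ignored. Suppose $\rho\le\sigma\circ d$ for a modulus $\sigma$. We show (Theorem \ref{main}) that there are unital embeddings $\ph_x:A(x)\to\Ot$ such that, for all $x$ and $y$,
\begin{equation}\label{eq:main}
\sup_l\|\ph_x(a_l(x))-\ph_y(a_l(y))\|
\le C\int_0^\infty\min\Big(1,\frac{h_X(r)\,d(x,y)}{r}\Big)\,d\sigma(r).
\end{equation}
Here $C$ is an absolute constant and $h_X(r)=1+\log N_X(r)$, where $N_X(r)$ is the largest size of a subset of $X$ whose distinct points have distances in $(r/4,r)$. The right side of \eqref{eq:main} always tends to zero with $d(x,y)$.

The function $h_X$ is bounded when $X$ is doubling, for example when $X$ is a compact Riemannian manifold or any compact subset of a finite dimensional normed space. If $h_X\le n$, then the $\Lip^\alpha$ hypothesis of \cite{KP}, with constant $C_0$, gives the bound
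\[
C\,C_0^{1/2}\,\big(n\,d(x,y)\big)^{\alpha/2}.
\]
The same construction chooses embeddings of all separable unital exact C*-algebras at once, continuously with respect to $\rho$ (Theorem \ref{section}).

These results are optimal in three senses. First, over subsets of $\ell_p^n$ one can replace $h_X$ in \eqref{eq:main} by $n^{\max(1/p,1/2)}$. For $n\ge2$ the resulting bound is attained, up to an absolute constant, for every $p$, every $\sigma$, and every distance (Theorem \ref{sharp}). The factor $n^{\alpha/2}$ above is also needed, and there is a Lipschitz field over the square for which the best modulus is $t\log(1/t)$. Second, the partitions of unity which our construction uses can be recovered from the embeddings of suitable fields. Consequently, for each individual $X$ the construction is optimal up to a logarithm, and one can say exactly over which spaces all H\"older exponents less than $1$ are preserved (Theorem \ref{each} and Corollary \ref{char}). Third, the dependence on $X$ cannot be removed. The statement of Theorem 5.10 of \cite{KP} is false for general compact metric spaces, and it stays false if $\Lip^{\alpha/2}$ is replaced by any modulus of continuity whatever (Theorem \ref{none}). All our lower bounds apply to representations on Hilbert space as well. We do not decide whether a field over the interval with $\rho\le d$ has Lipschitz embeddings in $\Ot$; our estimate gives $t\log(1/t)$ there.

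The subject begins with the $\Lip^{1/2}$ representation of the rotation algebras on a Hilbert space, due to Haagerup and R\o rdam \cite{HR}. Their method of subdividing an interval is used in \cite{KP}. It is also used in the appendix of \cite{GPSS} to lift H\"older paths of unitary tuples to a Hilbert space. Gao \cite{Ga} obtained $\Lip^{1/2}$ Hilbert space representations of the higher dimensional noncommutative tori. Farah, Toms, and T\"ornquist \cite{FTT} showed that embeddings in $\Ot$ can be chosen in a Borel way. We know of no earlier estimates for general fields over bases of dimension greater than one.

We take from \cite{KP} the existence and uniqueness of embeddings of a single algebra, and the comparison of two fibers. Our passage from two fibers to all fibers involves no paths of unitaries and no induction on dimension. It combines three older devices. These are the projection which Blackadar and Cuntz \cite{BC} attach to a scaling element, the gluing of approximate intertwiners by orthogonal isometries as in Section 2 of \cite{Bl}, and the Schr\"oder--Bernstein argument in Lemma 1.12 of \cite{KP}. Our partitions of unity are of the kind used to extend Lipschitz functions (\cite{JLS}, \cite{LN}). The lower bounds come from obstructions to selecting points in sets, a theme of \cite{PY}. The one for $\ell_p^n$ is related to the use of Sobolev type inequalities for transportation cost spaces of grids (\cite{NS}, \cite{GORY}).

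Section 1 contains a selection theorem for unitary orbits, and in Section 2 we derive the embedding theorems from it. Section 3 is about optimality. In Section 4 we construct the fields which defeat a prescribed modulus.

We use the following conventions. Unital C*-algebras are nonzero, and an {\em embedding} is an injective unital $*$-homomorphism. A {\em tuple} in a C*-algebra is a sequence $a=(a_1,a_2,\dots)$ which converges to zero, with norm $\|a\|=\sup_l\|a_l\|$. Finite tuples are padded with zeros. Homomorphisms and multiplication by elements act on tuples entrywise. Continuous fields are as in Chapter 10 of \cite{Dx}, and $\Gamma(A)$ is the section algebra of $A$. As in \cite{KP}, a {\em representation} of $A$ in $D$ is a family of homomorphisms $\ph_x:A(x)\to D$ such that $x\mapsto\ph_x(b(x))$ is continuous for every $b\in\Gamma(A)$. The letter $C$ stands for absolute constants, not always the same one.

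A {\em modulus} is a continuous concave nondecreasing function $\sigma$ on $[0,\infty)$ which vanishes at $0$ and is eventually equal to a constant $\sigma(\infty)>0$. Moduli are subadditive. Every continuous pseudometric on a compact metric space is dominated by $\sigma\circ d$ for some modulus $\sigma$. We set
\[
\sigma^*(t)=\int_0^\infty\min(1,t/r)\,d\sigma(r).
\]
Note that $\sigma^*(ct)\le c\,\sigma^*(t)$ for $c\ge1$.

We now state the results we need from \cite{KP}. The numbering is that of the arXiv version.

\begin{thm}\label{KP1}
(Theorems 2.8, 1.15, and 0.8 of \cite{KP}.) Every separable unital exact C*-algebra has an embedding in $\Ot$, and any two such embeddings are approximately unitarily equivalent. Also (Elliott), $\Ot\otimes\Ot\cong\Ot$.
\end{thm}

\begin{prp}\label{KP2}
(Propositions 4.11 and 4.13 of \cite{KP}.) Let $A$ be a unital continuous field over a compact metric space, with $\Gamma(A)$ separable and exact. Let $u$ be a finite tuple of unitary sections, and choose embeddings $\iota_x:A(x)\to\Ot$. Set
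\[
\rho_0(x,y)=\inf_T\|T(u(x))-\iota_y(u(y))\|,\qquad
\rho(x,y)=\inf_w\|w\iota_x(u(x))w^*-\iota_y(u(y))\|,
\]
where $T$ runs through the unital completely positive maps $A(x)\to\Ot$ and $w$ runs through the unitaries of $\Ot$. Then $\rho$ is a continuous pseudometric, and
\[
\rho(x,y)\le11\max\big(\rho_0(x,y),\rho_0(y,x)\big)^{1/2}.
\]
\end{prp}

Clearly also $\rho_0\le\rho$.

\section{Selection from unitary orbits}

For tuples $a$ and $b$ in a unital C*-algebra $D$, let $\rho_D(a,b)=\inf_w\|waw^*-b\|$, the infimum being over the unitaries of $D$. This is a pseudometric. In this section we start with a family of tuples and, after tensoring with $\Ot$, select a point from the closed unitary orbit of each. The variation of the selection is controlled by one partition of unity at each scale. Exactness plays no role here.

\begin{dfn}
A {\em partition} on a set $X$ is a countable family $\xi=(\xi_i)_{i\in I}$ of functions $X\to[0,1]$ such that $\sum_i\xi_i^2=1$ and such that, for each $i$, only finitely many of the products $\xi_i\xi_j$ are nonzero. Functions which vanish identically are discarded. We regard $\xi(x)$ as a unit vector in $\ell_2(I)$. The {\em mesh} of $\xi$ with respect to a pseudometric is the supremum of the diameters of the sets $\{x:\xi_i(x)\ne0\}$.
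\end{dfn}

\begin{lem}\label{cutoff}
Let $\xi$ be a partition with mesh at most $\ep$ for a pseudometric $\rho$, and choose points $x_i$ with $\xi_i(x_i)\neq0$. Then there are functions $\psi_i,\chi_i,\theta_i:X\to[0,1]$ such that:

(1) $\psi_i^2+\chi_i^2=1$, $\chi_i\xi_i=0$, and $\theta_i\psi_i=\psi_i$.

(2) For each $x$, only finitely many $i$ have $\theta_i(x)\ne0$, and these satisfy $\rho(x,x_i)\le3\ep$.

(3) If $g$ is any of these functions, then $|g(x)-g(y)|\le\|\xi(x)-\xi(y)\|$.
\end{lem}

\begin{pff}
Join $i$ to $j$ when $\xi_i\xi_j\neq0$. This makes $I$ a locally finite graph. Let $\psi_i(x)$, $\chi_i(x)$, and $\theta_i(x)$ be the norms of the restrictions of $\xi(x)$ to the sets of indices at graph distance at most $1$, more than $1$, and at most $2$ from $i$, respectively. Then (3) is clear. The indices $j$ with $\xi_j(x)\ne0$ are pairwise joined, which gives (1) and the finiteness in (2). If $\theta_i(x)\ne0$, then $x$ is connected to $x_i$ by a chain of at most three overlapping sets $\{\xi_j\neq0\}$. This gives the estimate in (2).
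\end{pff}

The next lemma is the algebraic content of Lemma 1.12 of \cite{KP}. What matters for us is that $u$ is a fixed polynomial in the data.

\begin{lem}\label{SB}
Let $p$ and $q$ be projections in a unital C*-algebra, and let $s$ and $t$ satisfy
\[
s^*s=p,\qquad qs=s,\qquad t^*t=q,\qquad pt=t.
\]
Let $o_1$ and $o_2$ be isometries which commute with $s,s^*,t,t^*$ and satisfy $o_1o_1^*+o_2o_2^*=1$. Put $c=s(p-tt^*)$ and
\[
u=c\,o_1+cc^*t^*o_2+(q-cc^*)t^*.
\]
Then $u^*u=p$ and $uu^*=q$.
\end{lem}

\begin{pff}
The element $c$ is a partial isometry with $c^*c=p-tt^*$ and $cc^*\le q$. So the three terms of $u$ are partial isometries. Their initial projections are $p-tt^*$, $tcc^*t^*$, and $t(q-cc^*)t^*$, which are orthogonal with sum $p$. Their final projections are $cc^*o_1o_1^*$, $cc^*o_2o_2^*$, and $q-cc^*$, which are orthogonal with sum $q$.
\end{pff}

\begin{thm}\label{select}
Let $D$ be a unital C*-algebra, let $(a(x))_{x\in X}$ be a nonempty family of tuples in $D$, and put $\rho(x,y)=\rho_D(a(x),a(y))$. Suppose $\rho\le\ep_0$, with $\ep_0>0$. For $k\ge1$, let $\xi^{(k)}$ be a partition on $X$ with $\rho$-mesh at most $\ep_k=2^{-k}\ep_0$. Then there are tuples $f(x)$ in $D\otimes\Ot$, each a norm limit of unitary conjugates of $a(x)\otimes1$, such that
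\begin{equation}\label{eq:select}
\|f(x)-f(y)\|\le C\sum_{k=1}^\infty\ep_k\,\|\xi^{(k)}(x)-\xi^{(k)}(y)\|
\end{equation}
for all $x,y\in X$.
\end{thm}

The idea is to form one diagonal operator $B$ from sample points at all scales. At scale $k$ we find a moving projection $p_k(x)$ which almost commutes with $B$ and cuts out of it an approximate copy of $a(x)$. We then identify the projections at successive scales.

\medskip

\begin{pff}
Since $\Ot\otimes\Ot\cong\Ot$, we may construct $f(x)$ in $D_1=D\otimes\Ot\otimes\Ot$. We regard $D$ as a subalgebra of $D_1$.

Let $\xi^{(0)}$ consist of the single function $1$, with index set $I_0=\{0\}$. Take the index sets $I_k$ of the $\xi^{(k)}$ to be disjoint, and write $\xi_i$ for $\xi_i^{(k)}$. Set
\[
\eta_k(x,y)=\|\xi^{(k)}(x)-\xi^{(k)}(y)\|,
\]
so that $\eta_0=0$. Choose $x_i,\psi_i,\chi_i,\theta_i$ by applying Lemma \ref{cutoff} to each $\xi^{(k)}$. Let $I$ be the union of the $I_k$ and one extra index $*$, and let $x_*\in X$ be arbitrary. The index $*$ is used only in the last step, and $f$ will not depend on $x_*$. Put $b_i=a(x_i)$ for $i\in I$.

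Let $M$ be the multiplier algebra of $K(\ell_2(I))\otimes D_1$, with matrix units $e_{ji}$. Let $B=\diag(b_i)_{i\in I}$, which is a bounded sequence of elements of $M$. For $T\in M$ define
\[
\delta(T)=BT-TB\in\ell_\infty(M).
\]
Replacing each $a(x)$ by $(a_1(x),a_1(x)^*,a_2(x),a_2(x)^*,\dots)$ changes no distances. We may therefore assume that $\|\delta(T^*)\|=\|\delta(T)\|$ for all $T$. Choose isometries $t_i$, for $i\in I$, with mutually orthogonal ranges in the first copy of $\Ot$ in $D_1$. Let $o_1,o_2\in M$ be the constant diagonal matrices given by the standard generators of the second copy.

We need one norm estimate. If $\alpha$ and $\beta$ are finitely supported scalar families and $c_{ji}\in D$, then
\begin{equation}\label{eq:matrix}
\Big\|\sum_{i,j}\alpha_j\beta_i\,e_{ji}\otimes c_{ji}t_i\Big\|
\le\|\alpha\|_2\,\|\beta\|_\infty\,\sup_{i,j}\|c_{ji}\|.
\end{equation}
Indeed, if $T$ is the sum, then $T^*T$ is diagonal, with entries $|\beta_i|^2\sum_j|\alpha_j|^2c_{ji}^*c_{ji}$.

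{\em Step 1: the projections.} Let $|k-l|\le1$, $i\in I_k$, and $j\in I_l$. If the function $\xi_j\theta_i$ is nonzero, then $\rho(x_i,x_j)\le3\ep_k+\ep_l$. We can then choose a unitary $w_{ji}\in D$ with
\begin{equation}\label{eq:w}
\|b_jw_{ji}-w_{ji}b_i\|\le5\max(\ep_k,\ep_l).
\end{equation}
Otherwise put $w_{ji}=0$, so that \eqref{eq:w} holds in all cases. Define the finite sum
\[
Y_{lk}(x)=\sum_{i\in I_k,\ j\in I_l}\xi_j(x)\theta_i(x)\,e_{ji}\otimes w_{ji}t_i.
\]
Let $\psi^{(k)}(x)$, $\chi^{(k)}(x)$, $\theta^{(k)}(x)$, and $1^{(k)}$ be the scalar diagonal matrices supported on $I_k$ with entries $\psi_i(x)$, $\chi_i(x)$, $\theta_i(x)$, and $1$. We now suppress $x$. The orthogonality of the ranges of the $t_i$ and the relation $\chi_j\xi_j=0$ give
\begin{equation}\label{eq:Y}
Y_{lk}^*Y_{lk}=(\theta^{(k)})^2,\qquad
Y_{lk}^*Y_{lk'}=0\ \ (k\ne k'),\qquad
\chi^{(l)}Y_{lk}=0.
\end{equation}

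For $k\ge1$ put
\[
v_k=Y_{kk}\psi^{(k)}+\chi^{(k)}\qquad\text{and}\qquad p_k=1^{(k)}-v_kv_k^*.
\]
By \eqref{eq:Y} and Lemma \ref{cutoff}(1), we have $v_k^*v_k=1^{(k)}$. So $p_k$ is a projection. Put $p_0=e_{00}$. We claim that
\begin{equation}\label{eq:p}
\theta^{(k)}p_k=p_k\qquad\text{and}\qquad p_kY_{kl}=Y_{kl}\ \ (|k-l|=1).
\end{equation}
Both are obvious for $k=0$, so let $k\ge1$. If $i\in I_k$ and $\theta_i(x)\ne1$, then $\psi_i(x)=0$ and $\chi_i(x)=1$. Hence $v_ke_{ii}=e_{ii}$ and $e_{ii}p_k=0$. This gives the first equation. The second holds because $v_k^*Y_{kl}=0$ by \eqref{eq:Y}. In particular, $p_k(x)$ has only finitely many nonzero entries.

{\em Step 2: passing from one scale to the next.} By \eqref{eq:Y} and \eqref{eq:p}, Lemma \ref{SB} applies to
\[
p=p_k,\qquad q=p_{k+1},\qquad s=Y_{k+1,k}\,p_k,\qquad t=Y_{k,k+1}\,p_{k+1}.
\]
Let $U_k$ be the resulting element, so that $U_k^*U_k=p_k$ and $U_kU_k^*=p_{k+1}$.

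Fix $k\ge0$ and put $\eta=\eta_k+\eta_{k+1}$. For a function $T$ from $X$ to $M$ or $\ell_\infty(M)$, let $[T]$ be the sum of $\sup_x\|T(x)\|$ and the Lipschitz constant of $T$ with respect to $\eta$. For $T:X\to M$ set
\[
N(T)=[T]+\ep_k^{-1}[\delta(T)].
\]
We have $[ST]\le[S][T]$, and $\delta$ is a derivation. Therefore $N(ST)\le N(S)N(T)$. Also $N$ is subadditive and $N(T^*)=N(T)$.

Let $l,l'\in\{k,k+1\}$. Write
\[
\xi_j(x)\theta_i(x)-\xi_j(y)\theta_i(y)
=\big(\xi_j(x)-\xi_j(y)\big)\theta_i(x)+\xi_j(y)\big(\theta_i(x)-\theta_i(y)\big).
\]
Then \eqref{eq:matrix} and Lemma \ref{cutoff}(3) give $[Y_{ll'}]\le3$. The formula for $\delta(Y_{ll'})$ is that for $Y_{ll'}$ with $b_jw_{ji}-w_{ji}b_i$ in place of $w_{ji}$. So the same argument and \eqref{eq:w} give $[\delta(Y_{ll'})]\le15\ep_k$. Thus $N(Y_{ll'})\le18$. The elements $\psi^{(l)}$, $\chi^{(l)}$, $1^{(l)}$, $o_1$, and $o_2$ commute with $B$ and satisfy $N\le2$. Now $U_k$ is a $*$-polynomial in these functions, and the polynomial is the same for all $k\ge1$. Hence there is an absolute constant $C_1\ge1$ with $N(U_k)\le C_1$ for all $k\geq0$. In particular,
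\begin{equation}\label{eq:U}
\begin{gathered}
\|\delta(U_k(x))\|\le C_1\ep_k,\qquad
\|U_k(x)-U_k(y)\|\le C_1(\eta_k+\eta_{k+1})(x,y),\\
\|\delta(U_k(x))-\delta(U_k(y))\|\le C_1\ep_k(\eta_k+\eta_{k+1})(x,y).
\end{gathered}
\end{equation}

{\em Step 3: the limit.} Put $V_0=p_0$ and $V_{k+1}=U_kV_k$. Then $V_k^*V_k=p_0$ and $V_kV_k^*=p_k$, and
\[
\|V_k(x)-V_k(y)\|\le2C_1\sum_{l=1}^k\eta_l(x,y).
\]
Since $V_k(x)$ is a finite column, $f_k(x)=V_k(x)^*BV_k(x)$ is a tuple in $p_0Mp_0=D_1$. From $V_{k+1}^*U_k=V_k^*$ we get
\[
f_{k+1}-f_k=V_{k+1}^*\,\delta(U_k)\,V_k.
\]
By \eqref{eq:U}, this has norm at most $C_1\ep_k$. So $f_k(x)$ converges to a tuple $f(x)$. Estimating the variation of each of the three factors, we also get
\[
\|(f_{k+1}-f_k)(x)-(f_{k+1}-f_k)(y)\|\le5C_1^2\,\ep_k\sum_{l=1}^{k+1}\eta_l(x,y).
\]
The function $f_0=b_0$ is constant, and $\sum_{k\ge l-1}\ep_k=4\ep_l$. Summing over $k$ therefore gives \eqref{eq:select} with $C=20C_1^2$.

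{\em Step 4: identification of the limit.} Let $x\in X$, take $x_*=x$, and fix $k\ge1$. For $i\in I_k$ with $\theta_i(x)\ne0$, Lemma \ref{cutoff}(2) provides a unitary $w_i\in D$ with $\|b_iw_i-w_ib_*\|\le5\ep_k$. These indices include all those with $\xi_i(x)\neq0$. Summing over them, put
\[
Y_{k*}=\sum_j\xi_j(x)\,e_{j*}\otimes w_jt_*,\qquad
Y_{*k}=\sum_i\theta_i(x)\,e_{*i}\otimes w_i^*t_i.
\]
As in Step 1, we have $Y_{k*}^*Y_{k*}=e_{**}$, $v_k(x)^*Y_{k*}=0$, and $Y_{*k}^*Y_{*k}=\theta^{(k)}(x)^2$. So Lemma \ref{SB}, with $s=Y_{k*}$ and $t=Y_{*k}p_k(x)$, gives $W$ with $W^*W=e_{**}$ and $WW^*=p_k(x)$. By \eqref{eq:matrix}, the values of $\delta$ on the contractions $Y_{k*}$, $Y_{*k}$, and $Y_{kk}(x)$ have norm at most $5\ep_k$. Hence $\|\delta(W)\|\le C\ep_k$.

Now $V_k(x)^*W=e_{0*}\otimes u$ for some unitary $u\in D_1$, and
\[
f_k(x)\,V_k(x)^*W=V_k(x)^*BW=V_k(x)^*WB+V_k(x)^*\delta(W).
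\]
Therefore $\|f_k(x)-ua(x)u^*\|\le C\ep_k$. Letting $k\to\infty$ completes the proof.
\end{pff}

\section{Simultaneous embedding in $\Ot$}

We now apply Theorem \ref{select} with $D=\Ot$. We first treat arbitrary families of exact C*-algebras, and in particular the family of all of them. Then we construct Lipschitz partitions on compact metric spaces and obtain \eqref{eq:main}.

\begin{dfn}
A {\em marked algebra} $(A,a)$ is a unital exact C*-algebra $A$ together with a tuple $a$ which generates it as a unital C*-algebra. For two marked algebras, set
\[
\rho\big((A,a),(B,b)\big)=\inf\|\ph(a)-\psi(b)\|,
\]
where $\ph$ and $\psi$ run through the embeddings of $A$ and $B$ in $\Ot$. For a family $(A(x),a(x))_{x\in X}$ we abbreviate this to $\rho(x,y)$. If $\ph=(\ph_x)$ is a family of homomorphisms from the $A(x)$ to one C*-algebra, we write
\[
\Delta_\ph(x,y)=\|\ph_x(a(x))-\ph_y(a(y))\|.
\]
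\end{dfn}

By Theorem \ref{KP1}, the distance $\rho$ is equal to $\rho_{\Ot}(\ph(a),\psi(b))$ for any choice of $\ph$ and $\psi$. So it is a pseudometric, and the notation agrees with that of Proposition \ref{KP2}.

\begin{thm}\label{family}
Let $(A(x),a(x))_{x\in X}$ be marked algebras with $\rho\le\ep_0$, where $\ep_0>0$. For $k\ge1$ let $\xi^{(k)}$ be a partition on $X$ with $\rho$-mesh at most $\ep_k=2^{-k}\ep_0$. Then there are embeddings $\ph_x:A(x)\to\Ot$ such that
\[
\Delta_\ph(x,y)\le C\sum_{k=1}^\infty\ep_k\,\|\xi^{(k)}(x)-\xi^{(k)}(y)\|.
\]
\end{thm}

\begin{pff}
Choose any embeddings $\iota_x:A(x)\to\Ot$, and apply Theorem \ref{select} to the tuples $\iota_x(a(x))$. Every $*$-polynomial has the same norm at $f(x)$ as at $a(x)$. So $a(x)\mapsto f(x)$ extends to an embedding of $A(x)$ in $\Ot\otimes\Ot\cong\Ot$.
\end{pff}

Let $\mathcal E$ be the set of isomorphism classes of marked algebras $(A,a)$ with $\|a\|\le1$. Marked algebras at distance zero are isomorphic, again by comparing norms of polynomials. So $\rho$ is a metric on $\mathcal E$. Every separable unital exact C*-algebra has a marking which puts it in $\mathcal E$.

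\begin{thm}\label{section}
One can choose for each $x=(A,a)\in\mathcal E$ an embedding $\ph_x:A\to\Ot$ in such a way that $x\mapsto\ph_x(a)$ is norm continuous on $\mathcal E$.
\end{thm}

\begin{pff}
The space $\mathcal E$ is separable, since it is a continuous image of the unit ball of the space of tuples in $\Ot$. By Morita's theorem \cite{Mo}, every open cover of a separable metric space has a countable open refinement in which each set meets only finitely many others. Such a cover is locally finite. Taking square roots of subordinate partitions of unity, we get partitions $\xi^{(k)}$ of mesh at most $2^{1-k}$ for which $x\mapsto\xi^{(k)}(x)$ is norm continuous. Apply Theorem \ref{family} with $\ep_0=2$, and use dominated convergence.
\end{pff}

\begin{dfn}
A {\em marked field} over a compact metric space $X$ is a unital continuous field $A$ with $\Gamma(A)$ separable and exact, together with a tuple $a$ in $\Gamma(A)$ such that each $(A(x),a(x))$ is a marked algebra.
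\end{dfn}

\begin{lem}\label{fields}
Let $X$ be a compact metric space.

(1) For a marked field over $X$, the function $\rho$ is continuous. A family of unital homomorphisms $\ph_x:A(x)\to D$ is a representation as soon as $x\mapsto\ph_x(a(x))$ is continuous.

(2) Every family of marked algebras indexed by $X$ for which $\rho$ is continuous is the family of fibers of a marked field.
\end{lem}

\begin{pff}
(1) Let $\ep>0$. All but finitely many entries of $a$ have norm less than $\ep$, and the rest are linear combinations of finitely many unitary sections. So Proposition \ref{KP2} gives $\limsup_{y\to x}\rho(x,y)\le2\ep$. Thus $\rho$ is continuous. The second statement holds because every section is, near any given point, within $\ep$ of a $*$-polynomial in the entries of $a$.

(2) The norms $\|a(x)\|$ are bounded. After scaling, Theorem \ref{section} gives embeddings for which $x\mapsto\ph_x(a(x))$ is continuous. By compactness this function is a tuple in $C(X,\Ot)$. Together with $C(X)$, it generates the section algebra of a continuous field with fibers $\ph_x(A(x))$. This algebra is separable and exact, being a subalgebra of $C(X,\Ot)$.
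\end{pff}

Theorem \ref{section} and part (1) already give a new proof of the continuous embedding theorem for exact fields in \cite{Bl}. For estimates we need good partitions. Recall the function $h_X=1+\log N_X$ from the introduction. It is lower semicontinuous, hence Borel. For $1\le p\le\infty$, let $\ell_p^n$ be $\R^n$ with the $p$-norm, and put
\[
\nu(n,p)=n^{\max(1/p,\,1/2)}.
\]

\begin{lem}\label{partitions}
Let $X$ be a compact metric space and let $r>0$. Then there is a partition $\xi$ on $X$, of mesh at most $r$, such that
\[
\|\xi(x)-\xi(y)\|\le19\,h_X(r)\,d(x,y)/r.
\]
If $X\subset\ell_p^n$, the same holds with $\nu(n,p)$ in place of $h_X(r)$.
\end{lem}

\begin{pff}
Write $N=N_X(r)$ and $q=h_X(r)$. Let $Z\subset X$ be a maximal set whose points are at mutual distances greater than $r/4$. For $z\in Z$ put $\tau_z(x)=\max(0,1-2d(x,z)/r)$. At each $x$, at most $N$ of these numbers are nonzero, and one of them is at least $1/2$. Set $g(x)=(\tau_z(x)^q)_{z\in Z}$ and $\xi(x)=g(x)/\|g(x)\|$. This is a finite partition of mesh at most $r$.

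Fix $x$ and $y$. Put $m_z=\max(\tau_z(x),\tau_z(y))$ and $\mu=(\sum_zm_z^{2q})^{1/2}$. Then
\[
2^{-q}\le\mu\le\sqrt2\max(\|g(x)\|,\|g(y)\|).
\]
Since $\log(2N)\le q$, H\"older's inequality gives
\[
\Big(\sum_{m_z\ne0}m_z^{2(q-1)}\Big)^{1/2}\le\mu^{1-1/q}(2N)^{1/(2q)}\le2\sqrt e\,\mu.
\]
Also $|\tau_z(x)^q-\tau_z(y)^q|\le2q\,m_z^{q-1}d(x,y)/r$ when $m_z\neq0$. Therefore
\[
\|\xi(x)-\xi(y)\|\le\frac{2\|g(x)-g(y)\|}{\max(\|g(x)\|,\|g(y)\|)}
\le8\sqrt{2e}\,\frac{q\,d(x,y)}r\le19\,\frac{q\,d(x,y)}r.
\]

For the second statement, define a curve of unit vectors $\kappa:\R\to\ell_2(\Z)$ by
\[
\kappa(j+t)=\cos(\pi t/2)\,e_j+\sin(\pi t/2)\,e_{j+1}\qquad(j\in\Z,\ 0\le t\le1).
\]
It has speed $\pi/2$. Put $s=r/(2n^{1/p})$ and $\xi(x)=\kappa(x_1/s)\otimes\dots\otimes\kappa(x_n/s)$. The coordinates of $\xi$ are supported in cubes of side $2s$, and they form a partition of mesh at most $r$. Since $1-\prod c_i\le\sum(1-c_i)$ for $c_i\in[0,1]$, we have
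\[
\|\xi(x)-\xi(y)\|^2\le\sum_i\|\kappa(x_i/s)-\kappa(y_i/s)\|^2
\le\Big(\frac{\pi n^{1/p}}r\Big)^2\|x-y\|_2^2.
\]
Finally, $n^{1/p}\|x-y\|_2\le\nu(n,p)\|x-y\|_p$.
\end{pff}

\begin{thm}\label{main}
Let $(A,a)$ be a marked field over a compact metric space $(X,d)$, and let $\sigma$ be a modulus with $\rho\le\sigma\circ d$. Then $A$ has an injective unital representation $\ph$ in $\Ot$ such that, for all $x,y\in X$,
\[
\Delta_\ph(x,y)\le C\int_0^\infty\min\Big(1,\frac{h_X(r)\,d(x,y)}r\Big)\,d\sigma(r).
\]
In particular, if $h_X\le n$ then $\Delta_\ph(x,y)\le C\sigma^*(n\,d(x,y))$. If $X\subset\ell_p^n$, then $\ph$ can be chosen so that
\[
\Delta_\ph(x,y)\le C\sigma^*\big(\nu(n,p)\,d(x,y)\big).
\]
\end{thm}

\begin{pff}
Let $h$ be $h_X$, or the constant $\nu(n,p)$ in the last case. Put $\ep_k=2^{-k}\sigma(\infty)$. For $k\ge1$ let $J_k=\{r:\ep_{k+1}<\sigma(r)\le\ep_k\}$. These are disjoint bounded intervals, and $J_k$ has $d\sigma$-measure $\ep_k/2$. Choose $r_k\in J_k$ with $h(r_k)/r_k\le2\inf_{r\in J_k}h(r)/r$. Let $\xi^{(k)}$ be given by Lemma \ref{partitions} for $r_k$. It has $\rho$-mesh at most $\sigma(r_k)\le\ep_k$, and
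\[
\ep_k\|\xi^{(k)}(x)-\xi^{(k)}(y)\|\le76\int_{J_k}\min\Big(1,\frac{h(r)\,d(x,y)}r\Big)\,d\sigma(r).
\]
Theorem \ref{family} now gives embeddings which satisfy the estimate. By dominated convergence, its right side tends to zero with $d(x,y)$. So $\ph$ is a representation by Lemma \ref{fields}(1).
\end{pff}

If every closed ball in $X$ is covered by $2^n$ balls of half the radius, with $n\ge1$, then $N_X\le2^{3n}$ and $h_X\le4n$. If $X$ lies in a normed space of dimension $n\ge2$, then comparison of volumes gives $N_X\le9^n$ and $h_X\le3n$.

\begin{cor}\label{holder}
Let $(A,a)$ be a marked field over a compact metric space with $h_X\le n$. In each of the following cases, $A$ has an injective unital representation $\ph$ in $\Ot$ satisfying the stated estimate.

(1) If $\rho\le Ld^\beta$ with $0<\beta<1$, then $\Delta_\ph\le CL(1-\beta)^{-1}(nd)^\beta$.

(2) If $\rho\le Ld$, then $\Delta_\ph\le CL\,nd\,\big(1+\log^+(\diam(X)/(nd))\big)$.

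(3) If $a$ is a finite tuple of unitary sections and $\rho_0\le C_0d^\alpha$ with $0<\alpha\le1$, then $\Delta_\ph\le C\,C_0^{1/2}(nd)^{\alpha/2}$.
\end{cor}

\begin{pff}
If $\rho=0$, all fibers are isomorphic as marked algebras and one embedding serves for all of them. Otherwise, for (1) and (2), take $\sigma(r)=L\min(r,\diam X)^\beta$ with $\beta\le1$. Integration gives $\sigma^*(t)\le Lt^\beta/(1-\beta)$ if $\beta<1$, and $\sigma^*(t)\le Lt(1+\log^+(\diam(X)/t))$ if $\beta=1$. For (3), Proposition \ref{KP2} lets us apply (1) with $L=11C_0^{1/2}$ and $\beta=\alpha/2\le1/2$.
\end{pff}

Part (3) for $X=[0,1]$ is Theorem 5.10 of \cite{KP}. For $\alpha=1$, the rotation algebras show that the exponent cannot be increased (Remark 6.11 of \cite{KP}).

\begin{rmk}
Theorem \ref{main} gives H\"older estimates beyond the doubling case. If $X$ has finite upper box dimension, then $h_X(r)=O(\log(1/r))$ as $r\to0$. Suppose $\rho\le d^\beta$ with $\beta<1$. Splitting the integral at $r=t\log(1/t)$, where $t=d(x,y)$, gives $\Delta_\ph(x,y)=O\big((t\log(1/t))^\beta\big)$ as $t\to0$.
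\end{rmk}

\begin{rmk}
There is also a version without exactness. Represent separable unital C*-algebras $A(x)$ faithfully and with infinite multiplicity on a separable Hilbert space $H$, and take $D=L(H)$ in Theorem \ref{select}. By Voiculescu's theorem \cite{Vc1}, any two such representations of one algebra are approximately unitarily equivalent. So for finite unitary tuples, $\rho_D$ is the Haagerup--R\o rdam distance of \cite{GPSS}. Since $L(H)\otimes\Ot\subset L(H\otimes H)$, the estimates of Theorem \ref{main} hold for faithful representations on one Hilbert space, with this distance in place of $\rho$.
\end{rmk}

\section{Optimality of the estimates}

In this section we prove two converses. The first says that the partitions in Theorem \ref{family} are necessary. The second says that the integral in Theorem \ref{main} has the right size.

By a {\em realization} of a family of marked algebras we mean a family $\pi=(\pi_x)$ of unital representations on one nonzero Hilbert space. Neither faithfulness nor continuity is assumed. Embeddings in $\Ot$ give a realization with the same function $\Delta$.

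Our examples are built from compact subsets of $\R^k$. We write $\dH$ for the Hausdorff distance in the supremum norm, and $z=(z_1,\dots,z_k)$ for the coordinate functions. The first lemma reduces the number of generators to three.

\begin{lem}\label{three}
Let $K_x\subset[-R,R]^k$ be nonempty compact sets, with $R>0$. Let $w\in M_k$ be the cyclic shift, put $\lambda=4k^2R$, and mark $M_k\otimes C(K_x)$ by
\[
a(x)=\big(\diag(z_1,\dots,z_k),\ \lambda w,\ \lambda e_{11}\big).
\]

(1) Both for this family and for the family $(C(K_x),z)$, we have $\rho(x,y)\le\dH(K_x,K_y)$.

(2) Every realization $\pi$ of the first family satisfies
\[
\|\pi_x(1\otimes z)-\pi_y(1\otimes z)\|\le2\Delta_\pi(x,y).
\]
\end{lem}

\begin{pff}
Let $b=\diag(z_1,\dots,z_k)$. Then $e_{ij}=w^{i-1}e_{11}(w^*)^{j-1}$ and $1\otimes z_i=\sum_je_{ji}be_{ij}$. So $a(x)$ generates.

For (1), let $L$ be the set of pairs in $K_x\times K_y$ at distance at most $\dH(K_x,K_y)$. Both projections from $L$ are surjective. They give embeddings of the two algebras in $M_k\otimes C(L)$, or in $C(L)$, under which the tuples are at distance at most $\dH(K_x,K_y)$. Compose with an embedding of that algebra in $\Ot$.

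For (2), put $\Delta=\Delta_\pi(x,y)$. Then $\|\pi_x(e_{ij})-\pi_y(e_{ij})\|\le2k\Delta/\lambda$. The map $T\mapsto\sum_j\pi_x(e_{ji})T\pi_x(e_{ij})$ is unital and completely positive, hence contractive. Therefore
\[
\|\pi_x(1\otimes z_i)-\pi_y(1\otimes z_i)\|\le\Delta+2kR\cdot2k\Delta/\lambda=2\Delta.
\]
\end{pff}

\begin{prp}\label{necessary}
Let $(X,\varrho)$ be a compact metric space and let $r>0$. There is a marked field over $X$, with three generators and with $\rho\le\varrho$, which has the following property. For every realization $\pi$, there is a partition $\xi$ of $\varrho$-mesh at most $9r$ such that
\[
r\,\|\xi(x)-\xi(y)\|\le4\Delta_\pi(x,y).
\]
\end{prp}

\begin{pff}
Choose a finite set $Z\subset X$ such that every point is within $r$ of $Z$, and put $I=Z\times\{0,1\}$. Let $L_x\subset\ell_2(I)$ be the set of all unit vectors
\[
v(w,w',j,\theta)=\cos(\theta)\,e_{w,j}+\sin(\theta)\,e_{w',1-j}
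\]
with $w,w'\in Z$, $j\in\{0,1\}$, and $0\le\theta\le\pi/2$, subject to
\[
\varrho(x,w')\le r(1+\theta)\qquad\text{and}\qquad\varrho(x,w)\le r(1+\theta+\pi/2).
\]
It is compact and nonempty.

We claim that each $v(w,w',j,\theta)\in L_x$ is within $s=\varrho(x,y)/r$ of $L_y$. If $s>\pi/2$ this is clear, because nonnegative unit vectors are at distance at most $\sqrt2$. If $\theta+s\le\pi/2$, use $v(w,w',j,\theta+s)$. In the remaining case, choose $w''\in Z$ within $r$ of $y$, and use $v(w',w'',1-j,\theta+s-\pi/2)$. In both of these cases the new vector is in $L_y$ by the triangle inequality. It is joined to the old one by a curve of length $s$, since $v(w,w',j,\pi/2)=v(w',w'',1-j,0)$. This proves the claim.

Define an injective linear map $T$ on $\R^I$, with one coordinate for each choice of signs $\varsigma\in\{\pm1\}^I$, by $(Tv)_\varsigma=\frac r2\sum_i\varsigma_iv_i$. If $v$ has at most four nonzero entries, then $\|Tv\|_\infty=\frac r2\|v\|_1\le r\|v\|_2$. So the sets $K_x=T(L_x)$ satisfy $\dH(K_x,K_y)\le\varrho(x,y)$. Lemmas \ref{three} and \ref{fields}(2) turn them into a marked field with three generators and $\rho\le\varrho$.

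Let $\pi$ be a realization, and let $\zeta$ be a unit vector in its Hilbert space. Regard the coordinates $v_i$ as elements of $1\otimes C(K_x)$, and put $\xi_i(x)=\|\pi_x(v_i)\zeta\|$. Then $\sum_i\xi_i(x)^2=1$. Also $\xi_{w,j}(x)=0$ unless $\varrho(x,w)\le(1+\pi)r$, so the mesh is at most $9r$. With $\mathbb E$ denoting the average over signs, we have
\begin{align*}
\|\xi(x)-\xi(y)\|^2&\le\sum_i\|(\pi_x(v_i)-\pi_y(v_i))\zeta\|^2
=\mathbb E\,\Big\|\sum_i\varsigma_i(\pi_x(v_i)-\pi_y(v_i))\zeta\Big\|^2\\
&\le(2/r)^2\|\pi_x(1\otimes z)-\pi_y(1\otimes z)\|^2.
\end{align*}
Now use Lemma \ref{three}(2).
\end{pff}

It follows that, on any given base space, no method can improve on Theorem \ref{family} by more than a logarithm.

\begin{thm}\label{each}
Let $(X,d)$ be a compact metric space, let $\sigma$ be a modulus, and let $\omega:X\times X\to[0,\infty)$. Suppose that every marked field over $X$ with three generators and with $\rho\le\sigma\circ d$ has a realization with $\Delta_\pi\le\omega$. Then there are partitions for which Theorem \ref{family} provides every marked field satisfying $\rho\le\sigma\circ d$ with embeddings in $\Ot$ such that
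\[
\Delta_\ph\le C\omega\,\big(1+\log^+(\sigma(\infty)/\omega)\big).
\]
The right side is taken to be zero where $\omega=0$.
\end{thm}

\begin{pff}
Put $\ep_k=2^{-k}\sigma(\infty)$. Apply Proposition \ref{necessary} with $\varrho=\sigma\circ d$ and $9r=\ep_k$. We get partitions $\xi^{(k)}$ of $\varrho$-mesh at most $\ep_k$ such that
\[
\ep_k\|\xi^{(k)}(x)-\xi^{(k)}(y)\|\le\min\big(2\ep_k,\,36\,\omega(x,y)\big).
\]
Sum over $k$.
\end{pff}

\begin{cor}\label{char}
For a compact metric space $(X,d)$, the following are equivalent.

(1) For each $\beta\in(0,1)$ there is $C_\beta$ such that every marked field over $X$ with $\rho\le d^\beta$ has an injective unital representation in $\Ot$ with $\Delta_\ph\le C_\beta d^\beta$.

(2) For each $\beta\in(0,1)$ there is $C'_\beta$ such that, for every $r>0$, some partition of mesh at most $r$ satisfies $\|\xi(x)-\xi(y)\|\le C'_\beta(d(x,y)/r)^\beta$.
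\end{cor}

\begin{pff}
Assume (1). Proposition \ref{necessary}, with $\varrho=d^\beta$ and with $r^\beta/9$ in place of $r$, gives (2) with $C_\beta'=36C_\beta$.

Assume (2), with $\diam X>0$. Choose $\beta'\in(\beta,1)$, and put $r_k=2^{-k/\beta}\diam X$. Apply Theorem \ref{family} with $\ep_k=r_k^\beta$, using the partitions for the exponent $\beta'$. This gives
\[
\Delta_\ph(x,y)\le C\sum_kr_k^\beta\min\big(2,\ C'_{\beta'}(d(x,y)/r_k)^{\beta'}\big).
\]
Split the sum according to whether $r_k\le d(x,y)$. Each part is dominated by a geometric series whose sum is at most a constant times $d(x,y)^\beta$.
\end{pff}

We now turn to the second converse, for which the sets $K_x$ will be sets of flows. Let $\Omega$ be a finite set of vertices in a locally finite oriented graph, and let $E$ be the set of edges with at least one end in $\Omega$. For $F\in\R^E$ and $v\in\Omega$, let $\dv F(v)$ be the sum of $F$ over the edges leaving $v$, minus its sum over the edges entering $v$. For $S\subset\Omega$, let $\partial S$ be the set of edges with exactly one end in $S$. For $g\in\R^\Omega$, put
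\[
\|g\|_*=\min\{\|F\|_\infty:\dv F=g\},
\]
with the value $\infty$ if there is no such $F$. The first part of the next lemma is a standard form of the max-flow min-cut theorem.

\begin{lem}\label{flows}
(1) If $|\sum_{v\in S}g(v)|\le c\,|\partial S|$ for all $S\subset\Omega$, then $\|g\|_*\le c$.

(2) Let $R>0$, and put $K(g)=\{F:\dv F=g,\ \|F\|_\infty\le2R\}$. If $\|g\|_*,\|g'\|_*\le R$, then $K(g)$ and $K(g')$ are nonempty compact convex sets, and
\[
\dH(K(g),K(g'))\le4\|g-g'\|_*.
\]
\end{lem}

\begin{pff}
(1) Extend $f\in\R^\Omega$ by zero. Let $\nabla f(e)$ be its value at the start of $e$ minus its value at the end. Integrating the hypothesis over the level sets of the positive and negative parts of $f$ gives $|\langle g,f\rangle|\le c\|\nabla f\|_1$. By the Hahn--Banach theorem, there is $F$ with $\|F\|_\infty\le c$ and $\langle g,f\rangle=\langle F,\nabla f\rangle=\langle\dv F,f\rangle$ for all $f$.

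(2) Only the estimate needs proof. Put $c=\|g-g'\|_*$ and let $F\in K(g)$. There are flows $F_0$ and $F_1$ with divergence $g'$ such that $\|F_0\|_\infty\le R$ and $\|F_1-F\|_\infty\le c$. Then $F'=(cF_0+RF_1)/(R+c)$ has norm at most $(cR+R(2R+c))/(R+c)=2R$. So $F'\in K(g')$, and
\[
\|F'-F\|_\infty\le(3cR+Rc)/(R+c)\le4c.
\]
\end{pff}

For the rest of this section, write $|x|=\|x\|_1/n$ for $x\in\R^n$. Make $\Z^n$ an oriented graph with edges from $x$ to $x+e_i$.

\begin{prp}\label{lattice}
Let $n\ge2$, let $\sigma$ be a modulus, and let $N\ge144\,\sigma(\infty)/\sigma^*(1)$ be an integer. Put $\Omega=\{1,\dots,N\}^n$. Then there are nonempty compact convex sets $K_x\subset[-\sigma(\infty)/2,\sigma(\infty)/2]^E$, for $x\in\R^n$, such that:

(1) $\dH(K_x,K_y)\le\sigma(|x-y|)$.

(2) For any choice of points $F_x\in K_x$, there are adjacent $x,y\in\Omega$ with $\|F_x-F_y\|_\infty\ge\sigma^*(1)/144$.
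\end{prp}

\begin{pff}
Put $W(x)=\min(1,1/|x|)$. We first show that for $x\in\R^n$ and $S\subset\Omega$,
\begin{equation}\label{eq:iso}
\sum_{v\in S}W(v-x)\le\frac9n\,|\partial S|.
\end{equation}
Let $u\ge1$. The unit cubes centered at the lattice points $v$ with $|v-x|\le u$ lie in a ball of radius $u+\frac12$. So the number of such points is at most $(n(2u+1))^n/n!\le(9u)^n$. It follows that the $j$-th largest term of the sum in \eqref{eq:iso} is at most $9j^{-1/n}$. Since $n\ge2$, the sum is at most $18|S|^{1-1/n}$. Now let $S_i$ be the projection of $S$ along the $i$-th axis. The Loomis--Whitney inequality \cite{LW} states that $|S|^{n-1}\le\prod_i|S_i|$. Hence
\[
|\partial S|\ge2\sum_i|S_i|\ge2n|S|^{1-1/n},
\]
and \eqref{eq:iso} follows.

Define
\[
\gamma(u)=\int_u^\infty\min(1,1/r)\,d\sigma(r)\qquad\text{and}\qquad
g_x(v)=\frac n{72}\,\gamma(|v-x|)\quad(v\in\Omega).
\]
For $u\le u'$, subadditivity of $\sigma$ gives $0\le\gamma(u)-\gamma(u')\le\min(1,1/u)\,\sigma(u'-u)$. Therefore
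\[
|g_x(v)-g_y(v)|\le\frac n{72}\,\sigma(|x-y|)\,\big(W(v-x)+W(v-y)\big).
\]
By \eqref{eq:iso} and Lemma \ref{flows}(1), we get $\|g_x-g_y\|_*\le\sigma(|x-y|)/4$. Since $g_y=0$ when $y$ is far from $\Omega$, also $\|g_x\|_*\le\sigma(\infty)/4$. Take $R=\sigma(\infty)/4$ and $K_x=K(g_x)$. Then (1) follows from Lemma \ref{flows}(2).

For (2), note that $\gamma(0)=\sigma^*(1)$, so that
\[
\sum_{x\in\Omega}\dv F_x(x)=nN^n\sigma^*(1)/72.
\]
We regroup the left side by edges. An edge $e$ from $x$ to $y$ with both ends in $\Omega$ contributes $F_x(e)-F_y(e)$, and there are fewer than $nN^n$ such edges. Each of the $2nN^{n-1}$ edges in $\partial\Omega$ contributes at most $\sigma(\infty)/2$. So some edge of the first kind contributes at least
\[
\sigma^*(1)/72-\sigma(\infty)/N\ge\sigma^*(1)/144.
\]
\end{pff}

Any state on $C(K_x)$ sends $z$ to a point of the convex set $K_x$. Applying a fixed vector state, we see that every realization of the family $(C(K_x),z)$ has $\Delta_\pi(x,y)\ge\sigma^*(1)/144$ for some adjacent $x,y\in\Omega$. By Lemma \ref{three}(2), every realization of the associated family with three generators has
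\begin{equation}\label{eq:288}
\Delta_\pi(x,y)\ge\sigma^*(1)/288\quad\text{for some adjacent }x,y\in\Omega.
\end{equation}

\begin{thm}\label{sharp}
Let $n\ge2$, let $1\le p\le\infty$, let $\sigma$ be a modulus, and let $t>0$. Then there is a marked field over a closed ball in $\ell_p^n$, with three generators and with $\rho\le\sigma\circ d$, such that every realization $\pi$ satisfies
\[
\sup_{d(x,y)\le t}\Delta_\pi(x,y)\ge\frac1{500}\,\sigma^*\big(\nu(n,p)\,t\big).
\]
\end{thm}

\begin{pff}
Write $\nu=\nu(n,p)$. If $p\le2$, let $Q$ be the identity matrix. If $p>2$, let $Q$ be the orthogonal matrix with entries $n^{-1/2}(\cos(2\pi jk/n)+\sin(2\pi jk/n))$, all of which have absolute value at most $\sqrt{2/n}$. In both cases, $P=n^{1/p}Q$ satisfies
\[
|Px|\le\|x\|_p\qquad\text{and}\qquad\|P^{-1}e_i\|_p\le\sqrt2/\nu.
\]
(For $p>2$, the first inequality follows from $|Qx|\le n^{-1/2}\|x\|_2\le n^{-1/p}\|x\|_p$.)

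Put $\tau=\nu t/\sqrt2$, and apply Proposition \ref{lattice} to the modulus $\sigma_\tau(r)=\sigma(\tau r)$. Assign to $x\in\ell_p^n$ the marked algebra with three generators which is built from $K_{Px/\tau}$. Then $\rho(x,y)\le\sigma(\|x-y\|_p)$. Restrict to a ball containing $\tau P^{-1}\Omega$, and use Lemma \ref{fields}(2). Adjacent points of $\Omega$ correspond to points at distance at most $t$. Finally,
\[
\sigma_\tau^*(1)=\sigma^*(\tau)\ge\sigma^*(\nu t)/\sqrt2,
\]
so the result follows from \eqref{eq:288}.
\end{pff}

Since $h_X\le3n=3\nu(n,1)$ for $X\subset\ell_1^n$, the case $p=1$ shows that the estimate of Theorem \ref{main} in terms of a bound on $h_X$ is optimal as well. The next example gives the corresponding statement under the hypothesis used in \cite{KP}.

We pass to unitary generators by means of the function $U(s)=s+i\sqrt{1-s^2}$. If $b$ and $b'$ are selfadjoint of norm at most $1/2$, then $U(b)$ is a unitary with real part $b$. The power series for $U$ gives
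\begin{equation}\label{eq:unitary}
\|b-b'\|\le\|U(b)-U(b')\|\le2\|b-b'\|.
\end{equation}

\begin{exa}
The factor $n^{\alpha/2}$ in Corollary \ref{holder}(3) is needed. Take $\sigma(r)=\min(r,1)$ in Proposition \ref{lattice}, so that $\sigma^*(1)=1$. Let $X$ be a closed ball in $(\R^n,|\cdot|)$ which contains $\Omega$, and mark $C(K_x)$ by the unitaries $U(z_e)$. Then $h_X\le3n$, and
\[
\rho_0\le\rho\le2\min(d,1)\le2d^\alpha.
\]
Every realization has $\Delta_\pi(x,y)\ge1/144$ for two points at distance $1/n$. So its $\Lip^{\alpha/2}$ constant is at least $n^{\alpha/2}/144$.
\end{exa}

\begin{exa}
The logarithm in Corollary \ref{holder}(2) is needed even for a single field over the square. Take $n=2$, $\sigma(r)=\min(r,M)$ for a large integer $M$, and $N=144M$. Then $\sigma^*(1)=1+\log M$ and $|E|=O(M^2)$. So the triples $a_M(x)$ provided by Proposition \ref{lattice} and Lemma \ref{three} have norm $O(M^5)$, and hence at most $M^6$.

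Let $M$ run through a sequence which increases so fast that there are disjoint closed balls $\{x:|x-c_M|\le2/M\}$ in $[0,1]^2$. On the $M$-th ball, put $\tau=M^{-7}$ and
\[
a(x)=\min\big(1,\ 2-M|x-c_M|\big)\cdot\tau\,a_M\big((x-c_M)/\tau\big).
\]
Put $a(x)=0$ off the balls. Let $A(x)$ be the unital C*-algebra generated by $a(x)$. The first factor in $a(x)$ is $M$-Lipschitz, and the second has norm at most $1/M$. So $\rho(x,y)\le2|x-y|$ on each ball. Since $a$ vanishes on the boundaries of the balls, the same holds on the whole square. We thus have a Lipschitz marked field.

The first factor is $1$ on $c_M+\tau\Omega$. By \eqref{eq:288}, for every realization and every $M$ in the sequence, there are points with $|x-y|=\tau/2$ and $\Delta_\pi(x,y)\ge\tau\log(M)/288$. Since $\log M=\frac17\log(1/\tau)$, every realization satisfies
\[
\limsup_{|x-y|\to0}\ \frac{\Delta_\pi(x,y)}{|x-y|\log(1/|x-y|)}>0.
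\]
\end{exa}

\section{Fields with no prescribed modulus of continuity}

In the examples of the last section, either the number of generators or their norms grow with the dimension. This leaves open the possibility that, for a fixed number of unitary generators, there is an estimate which does not depend on the base. We show here that there is none.

We use flows on an expander, which need only a bounded number of generators. The difficulty is to recognize each vertex of the graph inside a representation, with an error which does not depend on the size of the graph. We do this by labelling the vertices with disjoint representations of a group with property (T). The use of property (T) to keep finite dimensional representations uniformly apart is familiar; see for example \cite{Vc2}.

Let $G=SL_3(\Z)$, and let $\Sigma$ be a finite generating set, with $q$ elements. By Kazhdan's theorem (see Chapter 1 of \cite{BHV}), there is $\kappa\in(0,1]$ with the following property. If $\mu$ is a unitary representation of $G$ and $P_\mu$ is the projection on its invariant vectors, then
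\begin{equation}\label{eq:T}
\kappa\|\zeta-P_\mu\zeta\|\le\max_{s\in\Sigma}\|\mu(s)\zeta-\zeta\|
\end{equation}
for all vectors $\zeta$.

\begin{lem}\label{T}
(1) For unitary representations $\mu$ and $\mu'$ of $G$ on the same space, we have
\[
\|P_\mu-P_{\mu'}\|\le\kappa^{-1}\max_{s\in\Sigma}\|\mu(s)-\mu'(s)\|.
\]

(2) Let $V$ be a finite quotient of $G$, with an edge $(v,s)$ from $v$ to $sv$ for each $v\in V$ and $s\in\Sigma$. If $g\in\R^V$ has sum zero, then $\|g\|_*\le2\kappa^{-2}\|g\|_\infty$.

(3) For any finite set $V$, there are an integer $j$ and pairwise disjoint unitary representations $\lambda_v$ of $G$ on $\C^j$, for $v\in V$.
\end{lem}

\begin{pff}
(1) By \eqref{eq:T}, the right side bounds both $\|(1-P_{\mu'})P_\mu\|$ and $\|(1-P_\mu)P_{\mu'}\|$. The larger of these is $\|P_\mu-P_{\mu'}\|$.

(2) If $|S|\le|V|/2$, then \eqref{eq:T} applied to $1_S\in\ell_2(V)$ gives $|\partial S|\ge\kappa^2|S|/2$. Use Lemma \ref{flows}(1), passing to complements for the larger sets.

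(3) Since $G$ is infinite and residually finite, it has infinitely many inequivalent irreducible finite dimensional unitary representations. Take suitable multiples of $|V|$ of them.
\end{pff}

\begin{prp}\label{finite}
Let $m=3q+2$, and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing with $\lim_{t\to0}\omega(t)=0$. Then there are a finite metric space $(V,d)$ of diameter at most $1$ and nuclear algebras $A(x)$, for $x\in V$, marked by $m$-tuples of norm at most $1$, such that $\rho\le d$ and no realization satisfies $\Delta_\pi\le\omega\circ d$.
\end{prp}

\begin{pff}
Put $c=\kappa^2/8$. Choose first $\gamma\in(0,1]$ and then a positive integer $L$ such that
\begin{equation}\label{eq:choice}
\eta:=\frac{\omega(\gamma)}\kappa\le\frac c{48q}\qquad\text{and}\qquad
\eta':=\frac{\omega(\gamma/L)}\kappa<\frac{c\gamma}{32q}.
\end{equation}
Let $V$ be a finite quotient of $G$ which is so large that a ball of radius $L$ for the graph metric $d_V$ contains at most half of its points. Put $d=\gamma\min(1,d_V/L)$. The mean $\bar d$ of $d(x,\cdot)$ does not depend on $x$, and $\gamma/2\le\bar d\le\gamma$. Define $g_x(v)=c(\bar d-d(x,v))$. This function has sum zero, and $g_x(x)\ge c\gamma/2$. By Lemma \ref{T}(2),
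\[
\|g_x\|_*\le\gamma/4\qquad\text{and}\qquad\|g_x-g_y\|_*\le d(x,y)/4.
\]
Let $K_x=K(g_x)\subset\R^{V\times\Sigma}$ be as in Lemma \ref{flows}(2), with $R=\gamma/4$. Then $\dH(K_x,K_y)\le d(x,y)$.

Choose $\lambda_v$ as in Lemma \ref{T}(3), and set
\[
A(x)=L(\ell_2(V))\otimes M_j\otimes C(K_x).
\]
Mark this algebra by two fixed unitaries which generate $L(\ell_2(V))\otimes M_j$, together with the following elements, for $s\in\Sigma$:
\[
\tau_s=\sum_ve_{sv,v}\otimes1\otimes1,\qquad
\Lambda(s)=\sum_ve_{vv}\otimes\lambda_v(s)\otimes1,\qquad
b_s=\sum_ve_{vv}\otimes1\otimes z_{(v,s)}.
\]
The proof of Lemma \ref{three}(1) shows that $\rho\le d$. We have $\|b_s\|\le\gamma/2$. The equation which defines $K_x$ says that in $A(x)$,
\begin{equation}\label{eq:div}
\sum_{s\in\Sigma}(b_s-\tau_sb_s\tau_s^*)=\sum_vg_x(v)\,e_{vv}.
\end{equation}

Suppose that $\pi$ is a realization on $H$ with $\Delta_\pi\le\omega\circ d$. We let $\pi_x$ act on the first factor of $H\otimes\C^j$. Let $P_{x,v}$ be the projection on the invariant vectors of the representation $(\pi_x\circ\Lambda)\otimes\overline{\lambda_v}$ of $G$. On the range of $\pi_x(e_{ww})$, this representation is a multiple of $\lambda_w\otimes\overline{\lambda_v}$, which has no invariant vectors if $w\ne v$. So $P_{x,v}\le\pi_x(e_{vv})$. By Lemma \ref{T}(1),
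\[
\|P_{x,v}-P_{y,v}\|\le\omega(d(x,y))/\kappa.
\]

Fix a point $o\in V$. The restriction of $\pi_o$ to the matrix algebra identifies $H$ with $\ell_2(V)\otimes\C^j\otimes H'$ for some $H'$. Choose a unit vector $\zeta'\in H'$, and put
\[
\zeta_v=j^{-1/2}\sum_{i=1}^j(e_v\otimes e_i\otimes\zeta')\otimes e_i
\qquad\text{and}\qquad\zeta_{x,v}=P_{x,v}\zeta_v.
\]
The $\zeta_v$ are unit vectors with $P_{o,v}\zeta_v=\zeta_v$ and $\pi_o(\tau_s)\zeta_v=\zeta_{sv}$. Since $d\le\gamma$, it follows that
\begin{equation}\label{eq:vectors}
\|\zeta_{x,v}-\zeta_v\|\le\eta\qquad\text{and}\qquad
\|\pi_x(\tau_s)^*\zeta_{x,v}-\zeta_{x,s^{-1}v}\|\le3\eta.
\end{equation}

Define flows $F_x$ by
\[
F_x(v,s)=\langle\pi_x(b_s)\zeta_{x,v},\zeta_{x,v}\rangle.
\]
If $x$ and $y$ are adjacent, then $\|\zeta_{x,v}-\zeta_{y,v}\|\le\eta'$, and so
\[
\|F_x-F_y\|_\infty\le\eta'+\gamma\eta'\le2\eta'.
\]
Next apply $\pi_x$ to \eqref{eq:div}, and evaluate at the vector $\zeta_{x,x}$. By \eqref{eq:vectors}, the term coming from $\tau_sb_s\tau_s^*$ differs from $F_x(s^{-1}x,s)$ by at most $3\gamma\eta$. Also $\|\zeta_{x,x}\|\ge1/2$. Using \eqref{eq:choice}, we get
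\[
\dv F_x(x)\ge g_x(x)\|\zeta_{x,x}\|^2-3q\gamma\eta\ge\frac{c\gamma}8-\frac{c\gamma}{16}=\frac{c\gamma}{16}.
\]
Summing over $x$ gives
\[
\frac{c\gamma}{16}\,|V|\le\sum_x\dv F_x(x)=\sum_{v,s}\big(F_v(v,s)-F_{sv}(v,s)\big)\le2q\eta'\,|V|.
\]
This contradicts \eqref{eq:choice}.
\end{pff}

In particular, the choice of embeddings in Theorem \ref{section} cannot be made uniformly continuous, even on the nuclear algebras with $m$ generators. We finish by assembling the finite examples into a single field.

\begin{thm}\label{none}
There is an integer $m'$ with the following property. Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing with $\lim_{t\to0}\omega(t)=0$. Then there are a countable compact metric space $(X,d)$ and a field over $X$ with nuclear fibers, marked by $m'$ unitary sections, such that $\rho_0\le\rho\le2d$, but no realization satisfies $\Delta_\pi\le M\,\omega\circ d$ for any constant $M$.
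\end{thm}

\begin{pff}
For $k\ge1$, apply Proposition \ref{finite} to $k2^k\omega$. This gives spaces $(V_k,d_k)$ and marked algebras $(A_k(x),a_k(x))$. Let $X$ be the disjoint union of the $V_k$ and a point $\infty$. Put $d=2^{-k}d_k$ on $V_k$. For $x\in V_k$ and $y\in V_l$ with $l\ne k$, put $d(x,\infty)=2^{-k}$ and $d(x,y)=2^{-k}+2^{-l}$. Then $X$ is a compact metric space.

Assign $(A_k(x),2^{-k}a_k(x))$ to $x\in V_k$, and assign $(\C,0)$ to $\infty$. This family has $\rho\le d$. A realization with $\Delta_\pi\le M\,\omega\circ d$ would restrict to a realization of $(A_k(x),a_k(x))$ with $\Delta_\pi\le M2^k\,\omega\circ d_k$. This is impossible for $k\ge M$.

Now replace each of the $m$ generators $b$ by the two unitaries $U(\operatorname{Re}b)$ and $U(\operatorname{Im}b)$. By \eqref{eq:unitary}, this changes $\rho$ and every $\Delta_\pi$ by a factor of at most $2$ in either direction. Lemma \ref{fields}(2) now gives the required field, with $m'=2m$.
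\end{pff}

\begin{thebibliography}{GORY}

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe, and A. Valette, {\em Kazhdan's Property (T)}, Cambridge University Press, Cambridge, 2008.

\bibitem[BC]{BC} B. Blackadar and J. Cuntz, {\em The structure of stable algebraically simple C*-algebras}, Amer. J. Math. {\bf 104}(1982), 813--822.

\bibitem[Bl]{Bl} E. Blanchard, {\em Subtriviality of continuous fields of nuclear C*-algebras}, with an appendix by E. Kirchberg, J. reine angew. Math. {\bf 489}(1997), 133--149.

\bibitem[Dx]{Dx} J. Dixmier, {\em C*-Algebras}, North-Holland, Amsterdam, 1977.

\bibitem[FTT]{FTT} I. Farah, A. S. Toms, and A. T\"ornquist, {\em Turbulence, orbit equivalence, and the classification of nuclear C*-algebras}, J. reine angew. Math. {\bf 688}(2014), 101--146.

\bibitem[Ga]{Ga} L. Gao, {\em Continuous perturbations of noncommutative Euclidean spaces and tori}, J. Operator Theory {\bf 79}(2018), 173--200.

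\bibitem[GORY]{GORY} C. Gartland, M. Ostrovskii, Y. Rabani, and R. Young, {\em $L_1$-distortion of earth mover distances and transportation cost spaces on high dimensional grids}, preprint, arXiv:2602.19434.

\bibitem[GPSS]{GPSS} M. Gerhold, S. K. Pandey, O. M. Shalit, and B. Solel, {\em Dilations of unitary tuples}, J. London Math. Soc. {\bf 104}(2021), 2053--2081.

\bibitem[HR]{HR} U. Haagerup and M. R\o rdam, {\em Perturbations of the rotation C*-algebras and of the Heisenberg commutation relation}, Duke Math. J. {\bf 77}(1995), 627--656.

\bibitem[JLS]{JLS} W. B. Johnson, J. Lindenstrauss, and G. Schechtman, {\em Extensions of Lipschitz maps into Banach spaces}, Israel J. Math. {\bf 54}(1986), 129--138.

\bibitem[KP]{KP} E. Kirchberg and N. C. Phillips, {\em Embedding of exact C*-algebras and continuous fields in the Cuntz algebra $\Ot$}, arXiv:funct-an/9712002.

\bibitem[LN]{LN} J. R. Lee and A. Naor, {\em Extending Lipschitz functions via random metric partitions}, Invent. Math. {\bf 160}(2005), 59--95.

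\bibitem[LW]{LW} L. H. Loomis and H. Whitney, {\em An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. {\bf 55}(1949), 961--962.

\bibitem[Mo]{Mo} K. Morita, {\em Star-finite coverings and the star-finite property}, Math. Japonicae {\bf 1}(1948), 60--68.

\bibitem[NS]{NS} A. Naor and G. Schechtman, {\em Planar earthmover is not in $L_1$}, SIAM J. Comput. {\bf 37}(2007), 804--826.

\bibitem[PY]{PY} K. Przes\l awski and D. Yost, {\em Continuity properties of selectors and Michael's theorem}, Michigan Math. J. {\bf 36}(1989), 113--134.

\bibitem[Vc1]{Vc1} D. Voiculescu, {\em A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. {\bf 21}(1976), 97--113.

\bibitem[Vc2]{Vc2} D. Voiculescu, {\em Property T and approximation of operators}, Bull. London Math. Soc. {\bf 22}(1990), 25--30.

\end{thebibliography}

\end{document}
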